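\documentclass{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\imp}{\rightarrow}
\newcommand{\vars}{\operatorname{vars}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pl}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nf}[1]{{#1}{\downarrow}}
\newcommand{\MSLE}{\textup{MSL($\approx$)}}
\newcommand{\MSLES}{\textup{MSL($\approx$,SDC)}}

\begin{document}

\title{A Dichotomy for Equational Extensions of the Monadic Shallow Linear First-Order Fragment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Satisfiability of monadic shallow linear clauses is decidable, but the fragment
has no positive equations, and it was open which equations can be added.
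We prove that the fragment with straight dismatching constraints and with
conditional, disjunctive, linear shallow equations has the finite model property
and is NEXPTIME-complete. We then prove that this is the limit. Every finite set
of equations is either equivalent to a set of semi-shallow equations, which the
fragment already expresses, or adding renamed copies of it makes satisfiability
undecidable, even for Horn clauses. Such an extension is therefore decidable
if and only if it has the finite model property.
\end{abstract}

\section{Introduction}\label{sec:intro}

The monadic shallow linear Horn fragment (MSLH) originates in security protocol
analysis~\cite{Weidenbach99}. Its positive literals are $S(x)$ or
$S(f(x_1,\ldots,x_n))$ with pairwise different variables, while its negative
literals may contain arbitrary terms. It is essentially the class
$\mathcal{H}_1$ of program analysis~\cite{NNS02,Goubault05}, and it stays
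decidable under disequality constraints~\cite{SeidlReuss11}. Teucke and
Weidenbach~\cite{TW17} proved decidability of the non-Horn fragment MSL,
including non-unifiable disequations and straight dismatching constraints (SDC),
and used it as the target of an approximation refinement calculus. They left
open whether MSL(SDC) has the finite model property. This was later shown for
MSLH~\cite{TVW19}. They also remarked that, as far as they knew, positive
equations can be added only if they are linear and shallow.

Equations have been studied for several neighboring formalisms. Unification is
decidable modulo shallow theories~\cite{CHJ94}, and modulo sorted shallow and
semi-linear theories~\cite{JMW98}. Further decidable classes combine tree
automata with equations~\cite{JRV08}. Set constraints are decidable modulo linear
non-erasing shallow theories, and undecidable modulo associativity and modulo
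AC~\cite{Charatonik98}. Emptiness of alternating AC-tree automata is
undecidable as well~\cite{VG07}. These results concern particular theories or
particular syntactic classes. To our knowledge, none of them determines the
boundary among all equational theories.

This paper determines the boundary for MSL. Our first result concerns the
fragment \MSLES, in which linear shallow equations may occur in the succedent of
any clause. An example is
\[
R(g(x,h(y,y),z)) \imp f(x,y)\approx f(y,x),\; Q(k(z)).
\]
Arbitrary equations may occur in the antecedent if they share no variable with
the succedent. The fragment has the finite model property and is
NEXPTIME-complete, Theorem~\ref{thm:decide}. This settles the finite model
question for MSL(SDC) and gives its exact complexity.

With auxiliary predicates, the fragment expresses every equation that results
from a linear shallow one by substituting variable disjoint linear terms for its
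variables. We call these equations \emph{semi-shallow}. They are a linear variant
of the semi-linear equations of~\cite{JMW98}. For example, the first two of
\[
f(g(x))\approx h(g(x)),\qquad f(f(x))\approx f(x),\qquad f(g(x))\approx f(h(x))
\]
are semi-shallow and the third is not. Our main result,
Theorem~\ref{thm:main}, says that nothing else can be added. Let $E$ be
\emph{any} finite set of equations, and extend \MSLES\ by renamed copies of $E$.
If $E$ is equivalent to a set of semi-shallow equations, the extension is
NEXPTIME-complete and has the finite model property. Otherwise it is undecidable,
already for Horn clauses, and lacks the finite model property.

The difficulty is that nothing is known about $E$. Its word problem may be
undecidable, and its equations may interact so as to destroy any given encoding.
We therefore work in the free algebra of $E$. If $E$ needs a non-linear axiom,
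Horn clauses define the identity relation on this algebra. Otherwise we consider
the graph that records how terms are built around one variable. If this graph is
a tree, $E$ has semi-shallow axioms. If it is not, a finite part of it tiles a
structure on which counter machines can be simulated.

Copies are allowed because a syntactic fragment does not depend on the names of
symbols: if it admits one commutative symbol, it admits many. They cannot be
omitted from the theorem, since a single involution is harmless, see
Section~\ref{sec:examples}. For theories without linear axioms one copy suffices.
Section~\ref{sec:prelim} defines the fragment, and Sections~\ref{sec:decide}
and~\ref{sec:dichotomy} prove the two theorems. We close with the problem that
remains open, Section~\ref{sec:conclusion}.

\section{First-Order Clauses with Equations: \MSLES}\label{sec:prelim}

We use first-order logic with equality, so $\approx$ denotes the identity in every
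structure. Signatures are finite and contain a constant. A clause is written
$\Gamma\imp\Delta$, with \emph{antecedent} $\Gamma$ and \emph{succedent} $\Delta$.
Clause sets are finite. A term is \emph{complex} if it is not a variable,
\emph{linear} if no variable occurs twice in it, and \emph{shallow} if it is a
variable or has the form $f(x_1,\ldots,x_n)$ with $n\geq 0$. An equation is linear
(shallow) if each of its sides is. The two sides may share variables.

\begin{definition}[\MSLE]\label{def:msle}
A clause $\Gamma\imp\Delta$ is an \MSLE\ clause if
\begin{enumerate}
\item all predicates other than $\approx$ are monadic,
\item the atoms of $\Delta$ are pairwise variable disjoint, and each is $P(s)$ or
$s\approx t$ with $s$ and $t$ shallow and linear, and
\item no variable of an equation in $\Gamma$ occurs in $\Delta$.
\end{enumerate}
An \emph{MSLH} clause is an \MSLE\ Horn clause without equations.
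\end{definition}

Every MSL clause of~\cite{TW17} is an \MSLE\ clause. We write $R(t_1,\ldots,t_n)$
for $P_R(f_R(t_1,\ldots,t_n))$ with fresh $P_R$ and $f_R$. On a universe with at
least two elements, every relation can be represented in this way.

\begin{definition}[Semi-Shallow Equation]
An equation is \emph{semi-shallow} if it has the form $l\sigma\approx r\sigma$,
where $l\approx r$ is linear and shallow, and the terms $x\sigma$ for
$x\in\vars(l)\cup\vars(r)$ are linear and pairwise variable disjoint.
\end{definition}

Nested terms are removed by naming subterms, as in~\cite{JMW98}.

\begin{lemma}[Flattening]\label{lem:flat}
Let $C$ be a semi-shallow equation, a unit clause $P(t)$, or a clause
$S(x)\imp P(t)$ with $x\in\vars(t)$, where $t$ is linear. In polynomial time one
can compute a set of \MSLE\ Horn clauses with fresh predicates whose models,
restricted to the original signature, are the models of $C$. Unless $C$ is an
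equation, these are MSLH clauses.
\end{lemma}

\begin{proof}
Take a fresh predicate $P_u$ for every subterm $u$. For $u=f(u_1,\ldots,u_n)$ add
$P_{u_1}(y_1),\ldots,P_{u_n}(y_n)\imp P_u(f(y_1,\ldots,y_n))$. For a variable $y$
add $P_y(y)$, except that the variable $x$ of the third case gets
$S(x)\imp P_x(x)$. By linearity, the least interpretation of $P_u$ is the set of
values of $u$, where $x$ ranges over $S$ in the third case. Finally add
$P_t(y)\imp P(y)$ or, for an equation $l\sigma\approx r\sigma$ with
$\vars(l)\cup\vars(r)=\{x_1,\ldots,x_n\}$, the clause
$P_{x_1\sigma}(x_1),\ldots,P_{x_n\sigma}(x_n)\imp l\approx r$.\qed
\end{proof}

A linear term is \emph{straight} if each of its subterms has at most one complex
argument. A \emph{straight dismatching constraint} $\pi$ is a conjunction of
conditions $t\neq s$, where $s$ is straight and shares no variable with $t$. A
grounding substitution $\sigma$ solves $\pi$ if, for each condition, $t\sigma$ is
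not a syntactic instance of $s$. A structure satisfies $(C;\pi)$ if it satisfies
$C\sigma$ for all solutions $\sigma$. The fragment \MSLES\ consists of the sets of
\MSLE\ clauses, with or without such constraints.

\begin{lemma}[Constraint Elimination]\label{lem:sdc}
From an \MSLES\ set $N$ one can compute in polynomial time an equisatisfiable
\MSLE\ set all of whose models satisfy $N$.
\end{lemma}

\begin{proof}
Comparing top symbols and descending into the complex argument of $s$ turns each
constraint into false or into a conjunction of conditions $x\neq s$,
see~\cite{TW17}. A ground term \emph{avoids} a set $S$ of straight terms if it is an
instance of no member of $S$. If $S$ contains a variable or a term
$f(y_1,\ldots,y_n)$, no term with top symbol $f$ avoids $S$. Otherwise let
$S_{f,i}$ be the set of complex $i$-th arguments of the members of $S$ with top
symbol $f$. Then $f(t_1,\ldots,t_n)$ avoids $S$ iff every $t_i$ avoids $S_{f,i}$,
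and we add the clause
\[
D_{S_{f,1}}(y_1),\ldots,D_{S_{f,n}}(y_n)\imp D_S(f(y_1,\ldots,y_n)).
\]
We repeat this for the sets $S_{f,i}$. The number of non-empty sets reached is at
most the total size of $S$. In any structure, the least interpretation of $D_S$
consists of the values of the ground terms that avoid $S$.

In each constrained clause, replace all conditions on a variable $x$ by one
antecedent atom $D_S(x)$, where $S$ collects their right-hand sides. Every model of
the result satisfies $N$. Conversely, restrict a model of $N$ to the values of
ground terms and give each $D_S$ its least interpretation.\qed
\end{proof}

Both lower bounds below use the following construction. Let $N$ be any clause set
without equations, and let $\varepsilon(x,y)$ be a monadic atom over symbols that
do not occur in $N$. The \emph{linearization} $N[\varepsilon]$ replaces every
succedent atom $R(t_1,\ldots,t_n)$ by $R(y_1,\ldots,y_n)$ with fresh variables and
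adds all $\varepsilon(y_i,t_i)$ to the antecedent. It is an \MSLE\ set without
equations, and it is Horn if $N$ is. In a structure where $\varepsilon$ is
reflexive, $N[\varepsilon]$ implies $N$. In a structure where $\varepsilon$ is
contained in the identity, $N$ implies $N[\varepsilon]$.

\section{Decidability of the \MSLES\ Fragment}\label{sec:decide}

We extract from any model a certificate of exponential size, called a scheme, and
then build a finite model from the scheme. A scheme records finitely many sorts
and tells which operations coincide on which sorts.

\begin{definition}[Scheme]
A \emph{scheme} is based on a finite structure $\A$, whose elements are called
\emph{sorts}. A \emph{profile} is a tuple $\alpha=(f;\tau_1,\ldots,\tau_n)$ of an
$n$-ary function symbol and $n$ sorts. Its \emph{value} is
$f^\A(\tau_1,\ldots,\tau_n)$. The scheme specifies the following.
\begin{enumerate}
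\item Each profile either \emph{collapses} to one position $i$, and then has value
$\tau_i$, or it is \emph{proper} and has a set $I_\alpha\subseteq\{1,\ldots,n\}$ of
\emph{essential} positions.
\item For any proper profiles $\alpha,\alpha'$, some bijections
$I_\alpha\to I_{\alpha'}$ are \emph{isomorphisms} from $\alpha$ to $\alpha'$. They
include the identity of each profile and are closed under inverse and composition.
Isomorphic profiles have the same value.
\end{enumerate}
A sort is \emph{trivial} if all profiles with this value are proper, have no
essential position, and are pairwise isomorphic.
\end{definition}

An assignment $\beta$ of sorts to variables gives every term $t$ a sort $\beta(t)$
and every complex term a profile. We call a complex term proper if its profile is,
and call the arguments at its essential positions its \emph{children}. If the
profile of $t=f(t_1,\ldots,t_n)$ collapses to $i$, let $\nf{t}=\nf{t_i}$, and
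otherwise let $\nf{t}=t$. So $\nf{t}$ is a variable or proper, and it has the sort
of $t$. Two proper terms $f(s_1,\ldots,s_n)$ and $g(t_1,\ldots,t_m)$ \emph{match
modulo} an equivalence $\sim$ if their profiles have an isomorphism $\iota$ with
$s_i\sim t_{\iota(i)}$ for all essential $i$. This is an equivalence on proper terms.

\begin{definition}[Support]\label{def:support}
Fix a scheme and a sort assignment $\beta$. A shallow equation $s\approx t$ is
\emph{enabled} if $\nf{s}$ and $\nf{t}$ are the same variable, or they match modulo
syntactic equality, or they have the same trivial sort. A set $\Theta$ of equations
is \emph{solvable} if there is an equivalence $\sim$ on its subterms such that
\begin{description}
\item[(U1)] $s\sim t$ for all $s\approx t$ in $\Theta$, and $u\sim\nf{u}$ for all subterms $u$,
\item[(U2)] equivalent terms have the same sort, and equivalent proper terms match modulo $\sim$, and
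\item[(U3)] the graph on the classes, with an edge from the class of each child of a
proper term to the class of that term, is acyclic.
\end{description}
The scheme \emph{supports} an \MSLE\ set $N$ if the following holds for all
$\Gamma\imp\Delta$ in $N$ and all $\beta$. If the monadic atoms of $\Gamma$ are true
in $\A$ and the set of equations of $\Gamma$ is solvable, then $\Delta$ contains a
monadic atom that is true in $\A$ or an enabled equation.
\end{definition}

Conditions (U1)--(U3) adapt the usual criterion for syntactic
unifiability~\cite{PW78}. The next lemma uses a finite variant of the algebra of
subsets of a structure, which is known to preserve linear
equations~\cite{Gautam57,GL88}.

\begin{lemma}[From Models to Schemes]\label{lem:toscheme}
A satisfiable \MSLE\ set $N$ with $p$ monadic predicates is supported by a scheme
with at most $2^p$ sorts.
\end{lemma}

\begin{proof}
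Let $\M\models N$. The sorts are the non-empty intersections of sets $P^\M$,
including the universe. For a non-empty set $Y$ let $\cl(Y)$ be the least sort that
contains it. Define
\[
f^\A(\tau_1,\ldots,\tau_n)=\cl\bigl(f^\M(\tau_1\times\cdots\times\tau_n)\bigr),
\qquad \tau\in P^\A \text{ iff } \tau\subseteq P^\M .
\]
A profile $\alpha=(f;\tau_1,\ldots,\tau_n)$ denotes the restriction $[\alpha]$ of
$f^\M$ to $\tau_1\times\cdots\times\tau_n$. It collapses to $i$ if $[\alpha]$ is
non-constant and is the $i$-th projection. Otherwise it is proper, $I_\alpha$ is the
set of arguments on which $[\alpha]$ depends, and we regard $[\alpha]$ as a function
of these arguments only. An isomorphism is a bijection of essential positions that
preserves their sorts and identifies the two functions. Isomorphic profiles have the
same image and hence the same value. So this is a scheme. Every one-element sort is
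trivial.

Fix $\beta$. An assignment $\gamma$ into $\M$ is \emph{below} $\beta$ if
$\gamma(x)\in\beta(x)$ for all $x$. Then $\gamma(t)\in\beta(t)$ and
$\gamma(t)=\gamma(\nf{t})$ for all terms $t$. If $s$ is shallow and linear, then
\begin{equation}\label{eq:closure}
\beta(s)=\cl\{\gamma(s)\mid \gamma \text{ below } \beta\}.
\end{equation}

(a) If $s$ is shallow and linear and $P(s)$ is false in $\A$, some $\gamma$ below
$\beta$ falsifies $P(s)$. This is immediate from~\eqref{eq:closure}.

(b) If a linear shallow equation $s\approx t$ holds for all $\gamma$ below $\beta$,
it is enabled. We may assume $s=\nf{s}$ and $t=\nf{t}$. By~\eqref{eq:closure} the
two sides have the same sort. If this sort has one element, we are done. Otherwise,
if one side is a variable $x$, the other side is a non-constant projection to $x$.
It cannot be proper, so it is $x$. If both sides are proper, their children are
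exactly the variables on which their common value depends, and they match.

(c) If $\Theta$ is solvable, some $\gamma$ below $\beta$ satisfies $\Theta$. By
recursion along (U3), assign to each class an element of its sort. If the class
contains a proper term with profile $\alpha$, apply $[\alpha]$ to the elements
assigned to the classes of its children. By (U2) the result does not depend on the
chosen term. Otherwise take any element of the sort. Let $\gamma$ map each variable
to the element of its class. By induction, using $u\sim\nf{u}$, every subterm
evaluates to the element of its class. By (U1), $\gamma$ satisfies $\Theta$.

Now suppose that $\Gamma\imp\Delta$ and $\beta$ violate the support condition. The
set of equations of $\Gamma$ and the single atoms of $\Delta$ have pairwise disjoint
variables. By (a)--(c), one $\gamma$ below $\beta$ satisfies these equations and
falsifies all of $\Delta$. It also satisfies every $P(t)$ in $\Gamma$, because
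$\gamma(t)\in\beta(t)\subseteq P^\M$. This contradicts $\M\models N$.\qed
\end{proof}

The sides of an enabled equation have the same sort. Hence, if no antecedent of $N$
contains an equation, $\A$ itself is a model of $N$. This extends the bound $2^p$
that is known for MSLH~\cite{TVW19}.

For equations in antecedents, a finite model must also imitate the occurs check.
Hobby~\cite{Hobby16} showed that two syntactically non-unifiable terms can be kept
apart in a finite algebra. We need this modulo the enabled equations, and use the
following graphs. Their existence is known~\cite{AHLNVW15}. The short proof counts
along paths in the manner of~\cite{BHS14}.

\begin{lemma}[Colors]\label{lem:colors}
For all $k,d\geq1$ there is a finite non-empty directed graph without closed walks
of length $1,\ldots,d$ in which every set of at most $k$ vertices has a common
successor.
\end{lemma}

\begin{proof}
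The vertices are the maps $c$ from the words over $\{1,\ldots,k\}$ of length
$1,\ldots,d$ to the integers modulo $d+1$. There is an edge $c\to c'$ with index $i$
if $c'(iw)=c(wi)+1$ for all words $w$ of length less than $d$. A common successor of
$c_1,\ldots,c_k$ is given by $c'(iw)=c_i(wi)+1$. On a walk $c_r\to\cdots\to c_0$ with
$1\le r\leq d$, in which $c_j\to c_{j-1}$ has index $i_j$, we get
$c_0(i_1\cdots i_r)=c_r(i_1\cdots i_r)+r$. So $c_0\neq c_r$.\qed
\end{proof}

\begin{lemma}[From Schemes to Finite Models]\label{lem:tomodel}
An \MSLE\ set $N$ that is supported by a scheme has a finite model.
\end{lemma}

\begin{proof}
Let $k\geq1$ bound the arities, and let $d\geq 1$ bound the number of subterms of the
equations in any antecedent. Call the vertices of the graph from
Lemma~\ref{lem:colors} \emph{colors}, and fix a common successor for every set of at
most $k$ colors. A proper ground term gets the successor fixed for the set of colors
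of its children. Any other ground term $t$ gets the color of $\nf{t}$. Define
equivalences on ground terms by
\begin{align*}
s\equiv_0 t \quad&\text{iff $s$ and $t$ have the same sort and the same color,}\\
s\equiv_{j+1} t \quad&\text{iff $\nf{s}$ and $\nf{t}$ match modulo $\equiv_j$.}
\end{align*}
Each has finite index and satisfies $t\equiv_j\nf{t}$. Isomorphic profiles have the
same value, so ${\equiv_1}\subseteq{\equiv_0}$, and by induction
${\equiv_{j+1}}\subseteq{\equiv_j}$.

Each $\equiv_j$ is a congruence. Indeed, let $s=f(s_1,\ldots,s_n)$ and
$t=f(t_1,\ldots,t_n)$ with $s_i\equiv_j t_i$ for all $i$. Then $s$ and $t$ have the
same profile. If it collapses to $i$, then $s\equiv_j s_i\equiv_j t_i\equiv_j t$. If
it is proper, then even $s\equiv_{j+1}t$. Let $\B$ be the finite algebra of ground
terms modulo $\equiv_d$, where $P$ holds for the classes whose sort is in $P^\A$.

Let $\Gamma\imp\Delta$ be in $N$, let $\sigma$ be grounding with $\Gamma\sigma$ true
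in $\B$, and let $\beta(x)$ be the sort of $x\sigma$. Every term $u$ has the sort of
$u\sigma$, and also its profile if $u$ is complex. Hence
$u\sigma\equiv_j(\nf{u})\sigma$ for all $j$, and the monadic atoms of $\Gamma$ are
true in $\A$.

On the subterms of the equations of $\Gamma$, let $u\sim_j v$ iff
$u\sigma\equiv_j v\sigma$. The chain ${\sim_0}\supseteq\cdots\supseteq{\sim_d}$
consists of $d+1$ equivalences on at most $d$ terms. So ${\sim_j}={\sim_{j+1}}$ for
some $j<d$. This equivalence satisfies (U1) because it contains $\sim_d$. It satisfies
(U2) because proper terms related by $\sim_{j+1}$ match modulo $\sim_j$. Each of its
classes has a color, and the edges in (U3) map to edges between colors. A shortest
cycle would give a closed walk of length at most $d$, so (U3) holds.

By support, $\Delta$ contains an atom $P(s)$ that is true in $\A$, or an enabled
equation $s\approx t$. In the first case $P(s\sigma)$ is true in $\B$. In the second
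case each of the three alternatives in Definition~\ref{def:support} gives
$s\sigma\equiv_d t\sigma$. Thus $\B\models N$.\qed
\end{proof}

\begin{theorem}[\MSLES\ Decidability]\label{thm:decide}
The \MSLES\ fragment has the finite model property, and its satisfiability problem is
NEXPTIME-complete. Hardness holds without equations and constraints.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:sdc}, \ref{lem:toscheme} and~\ref{lem:tomodel} give the finite model
property. With $p,k,d$ as above, a scheme with at most $2^p$ sorts has at most
$2^{pk}$ profiles per symbol and at most $k!$ isomorphisms per pair of profiles. So
it can be guessed in exponential time. Support is checked by running through the
exponentially many sort assignments of each clause and the at most $d^d$ equivalences
on its subterms.

Satisfiability of the Bernays--Sch\"onfinkel class is NEXPTIME-hard~\cite{Lewis80}.
In clausal form, an instance is a set $N$ without equations whose only function
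symbols are constants. We may assume that there are at least two. Take
$N[\mathit{Eq}]$ together with $C_a(a)$ and $C_a(x),C_a(y)\imp \mathit{Eq}(x,y)$ for
each of these constants $a$. This set implies all instances of $N$ by these constants.
Conversely, a Herbrand model of $N$ satisfies it when $C_a=\{a\}$ and $\mathit{Eq}$
is the identity.\qed
\end{proof}

\section{The Dichotomy for Equational Theories}\label{sec:dichotomy}

Let $E$ be a finite set of equations. A \emph{copy} of $E$ results from an injective,
arity preserving renaming of its function symbols. For a finite set $G$ of equations,
\emph{MSLH modulo $G$} is the problem whether $N\cup G$ is satisfiable, for a given
MSLH set $N$ that may contain further symbols.

We write $s=_E t$ for $E\models s\approx t$. Consequences of $E$ are always taken over
the signature of $E$. Until Theorem~\ref{thm:main} we assume $x\neq_E y$ for different
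variables. Then the \emph{free algebra} $\F$, which consists of the $=_E$-classes
$[t]$ of terms over countably many variables, is a countably infinite model of $E$.

A term $t$ \emph{depends} on $x$ if $t\neq_E t\{x\mapsto x'\}$ for a fresh $x'$. Let
$\supp(t)$ be the set of these variables. We use three facts that follow directly from
the definition. If $s=_E t$, then $\supp(s)=\supp(t)$. If $\sigma$ and $\sigma'$ agree
on $\supp(t)$, then $t\sigma=_E t\sigma'$, and hence
$\supp(t\sigma)\subseteq\bigcup_{x\in\supp(t)}\vars(x\sigma)$. If $t$ depends on $x$
and contains $x$ only once, then every subterm that contains $x$ depends on $x$.

We begin with theories that need non-linear axioms. The argument is related to the
characterization of the equations that hold in algebras of subsets~\cite{GL88}.

\begin{lemma}[Non-Linear Theories]\label{lem:nonlinear}
Suppose that some consequence $s\approx t$ of $E$ cannot be obtained from a linear
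consequence of $E$ by substituting variables for variables. Then MSLH modulo $E$ is
undecidable.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_n$ be the variables of $s\approx t$. Partition all variables into
infinite \emph{blocks} $X_1,\ldots,X_n$. A \emph{lift} of $s$ or $t$ replaces each
occurrence of each $x_i$ by some variable of $X_i$. Let $s'$ and $t'$ be linear lifts
of $s$ and $t$.

Assume that $t'$ is $E$-equal to a lift $s'\sigma$ of $s$, and $s'$ to a lift
$t'\sigma'$ of $t$. Then
$|\supp(t')|\leq|\supp(s')\sigma|\leq|\supp(s')|$, and symmetrically
$|\supp(s')|\leq|\supp(t')|$. So $\sigma$ is injective on $\supp(s')$. Redefine
$\sigma$ on the other variables of $s'$, using different fresh variables from the same
blocks. Now $s'\sigma\approx t'$ is a linear consequence of $E$, and mapping each
$X_i$ to $x_i$ gives $s\approx t$. This contradicts the hypothesis.

By symmetry, we may therefore assume that some lift $r$ of $t$ has its class outside
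the set $B\subseteq\F$ of classes of lifts of $s$. Choose such an $r$ with the fewest
different variables. It contains two different variables $u,v$ of one block $X_i$,
for otherwise $r$ would be a renaming of $t$ and thus $E$-equal to a lift of $s$. By
minimality, $r\{v\mapsto u\}=_E q$ for some lift $q$ of $s$. Applying
$\{v\mapsto u\}$ again, we may assume that $v$ does not occur in $q$. Call the
variables of $r$ and $q$ other than $u,v$ \emph{parameters}, and let $Y$ be $X_i$
without the parameters. The set $B$ is invariant under permutations of $X_i$. Writing
$r=r(u,v)$, we get for all $y,y'\in Y$
\begin{equation}\label{eq:diag}
[r(y,y')]\in B \quad\text{iff}\quad y=y'.
\end{equation}

Now read the parameters as fresh constants and $B$ as a fresh predicate, and let $h$ be
a fresh unary symbol. Obtain the linear term $q^*$ from $q$ by replacing the occurrences
of $u$ by $h(z_1),\ldots,h(z_k)$ with different variables $z_j$. Let
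$\varepsilon(x,y)$ be $B(r(h(x),h(y)))$. In every model of $E$ and the unit clause
$B(q^*)$, the relation $\varepsilon$ is reflexive, because $r(h(x),h(x))$ equals an
instance of $q^*$. On the other hand, expand $\F$ by interpreting $B$ and the parameters
as themselves and $h$ as an injection into the classes of $Y$. Then $B(q^*)$ holds, and
$\varepsilon$ is the identity by~\eqref{eq:diag}.

Let $N$ be any Horn clause set without equations, over fresh symbols. If
$N[\varepsilon]\cup\{B(q^*)\}\cup E$ is satisfiable, so is $N$. If $N$ is satisfiable,
it has a countably infinite model. Moving this model to the universe of $\F$ gives a
model of $N[\varepsilon]\cup\{B(q^*)\}\cup E$. Satisfiability of Horn clause sets is
undecidable, and Lemma~\ref{lem:flat} turns $B(q^*)$ into MSLH clauses.\qed
\end{proof}

For linear theories we follow a single variable from a leaf to the root.

\begin{definition}[Translation Graph]
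Let $x$ be a variable. A \emph{translation} is a context
$T(\cdot)=f(w_1,\ldots,w_{i-1},\cdot,w_{i+1},\ldots,w_n)$ in which $x$ does not occur.
The vertices of the graph $\T_x$ are those classes $[T_r(\cdots T_1(x)\cdots)]$, for
$r\geq0$ and translations $T_j$, that depend on $x$. There is one edge $[u]\to[v]$ if
$[u]\neq[v]$ and $v=_E T(u)$ for some translation $T$.
\end{definition}

All vertices are reachable from $[x]$. Up to isomorphism, the graph is the same for all
variables $x$.

\begin{definition}[Cell]
Let $\ell\geq0$, $m\geq2$ and $0\leq n\leq m$. A \emph{cell of type $(\ell,m,n)$} in a
directed graph consists of a path of length $\ell$, the \emph{stem}, which ends in a
vertex called the \emph{fork}, and two paths of lengths $m$ and $n$, the \emph{sides},
from the fork to a common end. No other vertices coincide. For $n=0$ the first side is
a cycle. A \emph{cell of $E$} is a cell in $\T_x$ whose stem starts at $[x]$.
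\end{definition}

For example, $f(g(x))\approx f(h(x))$ has a cell of type $(0,2,2)$ with the vertices
$[x]$, $[g(x)]$, $[h(x)]$, $[f(g(x))]$, and $f(g(x))\approx x$ has a cell of type
$(0,2,0)$. The equation $f(g(x))\approx h(g(x))$ only says that two translations induce
the same edge.

\begin{lemma}[Theories without Cells]\label{lem:tree}
If $E$ has no cell, then every linear consequence of $E$ follows from the set $E_0$ of
semi-shallow consequences of $E$.
\end{lemma}

\begin{proof}
Take a spanning tree of $\T_x$ directed away from $[x]$, and suppose that an edge
$a\to b$ is not in the tree. Let $c$ be the last common vertex of the tree paths to $a$
and to $b$. Consider the path from $c$ through $a$ to $b$ and the tree path from $c$ to
$b$. If $c=b$, the first has length at least two, since $a\neq b$. Otherwise they meet
only in $c$ and $b$, and they do not both have length one, since $a\to b$ is not a tree
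edge. With the tree path to $c$ as stem we obtain a cell. So $\T_x$ is a tree: no edge
enters $[x]$, and exactly one edge enters every other vertex.

Let $s=_E t$ with $s$ and $t$ linear. We show $E_0\models s\approx t$ by induction on
the sum of their sizes. If $\supp(s)=\emptyset$, rename $t$ to a term $t'$ that is
variable disjoint from $s$. Then $s\approx t'$ is a consequence of $E$, and it is
semi-shallow as an instance of $x\approx y$. It implies $s\approx t$. If $s$ is
$E$-equal to one of its arguments $s_i$, then $s\approx s_i$ is in $E_0$, and the
induction hypothesis applies to $s_i\approx t$. The same holds for $t$.

Assume that none of these cases applies. For $x\in\supp(s)$, the argument $s_i$ of $s$
that contains $x$ gives an edge $[s_i]\to[s]$ of $\T_x$, and likewise for $t$. If one of
$s,t$ is a variable $x$, the other is $x$ too, because no edge enters $[x]$. So let
$s=f(s_1,\ldots,s_n)$ and $t=g(t_1,\ldots,t_m)$. Call an argument \emph{relevant} if it
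contains a variable of $\supp(s)=\supp(t)$. If such a variable $x$ occurs in $s_i$ and in
$t_j$, then $s_i=_E t_j$, because only one edge of $\T_x$ enters $[s]$. Every variable of
$\supp(s)$ in $s_i$ then lies in $\supp(s_i)=\supp(t_j)$ and so occurs in $t_j$, and vice
versa. This pairs the relevant arguments of $s$ bijectively with those of $t$. By
induction, $E_0\models s_i\approx t_j$ for each pair.

Obtain $t'$ from $t$ by renaming the variables of its irrelevant arguments to fresh ones
and replacing each relevant argument by its partner. Both steps preserve the class, so
$s=_E t'$. The arguments of $s$ and the renamed arguments of $t$ are linear and pairwise
variable disjoint. Hence $s\approx t'$ is in $E_0$. Undoing the renaming and using the
equations $s_i\approx t_j$ gives $E_0\models s\approx t$.\qed
\end{proof}

It remains to derive undecidability from an arbitrary cell. We use two kinds of
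structures that can hold counters.

\begin{definition}[Grid and Line]
Let $G$ be a finite set of equations, $z$ a ground term, and $H(x),V(x)$ linear terms
with the single variable $x$. The terms may contain symbols outside $G$.
\begin{enumerate}
\item They form a \emph{grid} for $G$ if $G\models V(H^iV^j(z))\approx H^iV^{j+1}(z)$
for all $i,j\geq0$, and the terms $H^iV^j(z)$ have pairwise different values in some
model of $G$.
\item They form a \emph{line} for $G$ if $G\models V(H^{i+1}(z))\approx H^i(z)$ for all
$i\geq 0$, and the terms $V(z),z,H(z),H^2(z),\ldots$ have pairwise different values in
some model of $G$.
\end{enumerate}
\end{definition}

\begin{lemma}[Counter Machines]\label{lem:machine}
If $G$ has a grid or a line, then MSLH modulo $G$ is undecidable.
\end{lemma}

\begin{proof}
A transition of a two-counter machine leads from a state $q$ to a state $q'$. It
increments a counter, decrements a positive counter, or checks that a counter is zero.
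It is undecidable whether a state $q_f$ is reachable from the configuration
$(q_0,0,0)$~\cite{Minsky67}. We use the following clauses, flattened by
Lemma~\ref{lem:flat}.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
 & \text{grid} & \text{line}\\[2pt]
\text{start} & Q_{q_0}(z) & Q_{q_0}(z,z)\\
\text{goal} & Q_{q_f}(x)\imp & Q_{q_f}(x,y)\imp\\
\text{domain} & D(z);\quad D(x)\imp D(H(x)); & D(z);\quad D(x)\imp D(H(x))\\
 & D(x)\imp D(V(x)) & \\
\text{zero} & Z_1(z);\quad Z_1(x)\imp Z_1(V(x)) & Z_1(z)\\
\text{increment} & Q_q(x)\imp Q_{q'}(H(x)) & Q_q(V(x),y),D(x)\imp Q_{q'}(x,y)\\
\text{decrement} & Q_q(H(x)),D(x)\imp Q_{q'}(x) & Q_q(H(x),y),D(x)\imp Q_{q'}(x,y)\\
\text{check} & Q_q(x),Z_1(x)\imp Q_{q'}(x) & Q_q(x,y),Z_1(x)\imp Q_{q'}(x,y)
\end{array}
\]
The last four rows treat the first counter. For the second counter use a predicate $Z_2$,
and exchange $H$ with $V$ in the grid and the two arguments in the line.

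Represent $(q,i,j)$ by $Q_q(H^iV^j(z))$ or by $Q_q(H^i(z),H^j(z))$, respectively.
Together with $G$, the clauses imply the atom of every reachable configuration. So they
are unsatisfiable if $q_f$ is reachable. Otherwise take the model of $G$ from the
definition, give $D,Z_1,Z_2$ their least interpretations, and let the $Q_q$ hold exactly
for the reachable configurations. As the listed terms have different values, all clauses
are true.\qed
\end{proof}

The next construction covers a periodic graph with cells. Overlapping cells use different
copies of $E$. Each copy then sees only pairwise disjoint cells, and these embed into its
free algebra, whatever other consequences $E$ has.

\begin{lemma}[Tiling]\label{lem:tiling}
If $E$ has a cell, then there is a finite set $G$ with a grid or a line that consists of
semi-shallow equations and of copies of $E$ over pairwise disjoint signatures.
\end{lemma}

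\begin{proof}
Fix a cell $C$ of $E$, of type $(\ell,m,n)$, and for each of its edges a translation that
induces it. Call the variables in these translations \emph{parameters}. Composing the
translations represents every vertex $v$ of $C$ by a term $u_v$ in $x$ and the parameters.

\smallskip\noindent\emph{The graph.}
We define a directed graph $\Pl$. It has the vertices $\Z^2$ and the \emph{horizontal}
edges $(i,j)\to(i+1,j)$. For all $(i,j)$ we add the following paths, with new inner
vertices, and designate certain subgraphs as \emph{tiles}.
\begin{itemize}
\item If $n\geq1$, add a \emph{vertical} path of length $m-1$ from $(i,j)$ to $(i,j+1)$
and a \emph{diagonal} path of length $n$ from $(i,j)$ to $(i+1,j+1)$. The graph is acyclic.
A tile with fork $(i,j)$ has as its stem any path of length $\ell$ that ends in $(i,j)$.
Its first side is a horizontal edge and a vertical path, in either order. Its second side
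is the diagonal.
\item If $n=0$, add a \emph{return} path of length $m-1$ from $(i+1,j)$ to $(i,j)$. The
tile with fork $(i,j)$ has a stem of $\ell$ horizontal edges. Its first side is a
horizontal edge followed by the return path.
\end{itemize}
Every tile is a cell of type $(\ell,m,n)$, so its vertices and edges correspond to those
of $C$. The group $\Z^2$ acts freely on $\Pl$ by shifts, with finitely many orbits of
vertices, edges and tiles. Label each edge with a unary function symbol that names its
orbit. Different edges leaving a vertex have different labels.

Choose $K\geq 1$ so large that each tile is vertex disjoint from its shifts by non-zero
vectors of $(K\Z)^2$. An orbit of vertices under $(K\Z)^2$ is a \emph{residue}, and an
orbit of tiles under $(K\Z)^2$ is a \emph{family}. There are finitely many of both. The
tiles of a family are pairwise disjoint, and their corresponding edges have the same
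label and start in the same residue.

\smallskip\noindent\emph{The equations.}
Take a unary symbol $e_c$ for every residue $c$. For every edge with label $a$ from
residue $c$ to residue $c'$, the set $G$ contains
\begin{equation}\label{eq:sort}
e_{c'}(a(e_c(x)))\approx a(e_c(x)).
\end{equation}
For every family $\theta$ it contains a copy $E_\theta$ of $E$ over a fresh signature. We
also take, for each $\theta$, a fresh constant for every parameter. Let $T_\theta$ be the
translation $T$ written with these symbols and constants. Consider an edge of $C$ with
translation $T$, and let the corresponding edges in $\theta$ have label $a$ and start in
residue $c$. Then $G$ contains
\begin{equation}\label{eq:glue}
a(e_c(x))\approx T_\theta(e_c(x)).
\end{equation}
Equation~\eqref{eq:sort} is an instance of $e_{c'}(y)\approx y$. In~\eqref{eq:glue} the
other arguments of $T_\theta$ are ground. So both equations are semi-shallow.

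\smallskip\noindent\emph{Their consequences.}
Let $o$ be a fresh constant and $c_0$ the residue of $(-\ell,0)$. For a walk $w$ from
$(-\ell,0)$ with labels $a_1,\ldots,a_r$ put
$\langle w\rangle=a_r(\cdots a_1(e_{c_0}(o))\cdots)$. Consider any model of $G$.
By~\eqref{eq:sort} and induction, $\langle w\rangle$ lies in the range of $e_c$, where $c$
is the residue at the end of $w$. So, by~\eqref{eq:glue}, extending $w$ by an edge of a
tile in $\theta$ applies the corresponding $T_\theta$ to $\langle w\rangle$. By $E_\theta$,
the translations along the stem and the first side compose to the same function as those
along the stem and the second side. Therefore, if a walk runs through the stem of a tile
and then through one side, we may substitute the other side without changing its value.

Let $H(x)$ apply the horizontal label, let $V(x)$ apply the labels of a vertical or return
path in order, and let $z=H^\ell(e_{c_0}(o))$. If $n\geq1$, consider a walk that begins
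with $\ell$ horizontal edges. Any later horizontal edge can be exchanged with an adjacent
vertical path by passing through the diagonal, since the preceding $\ell$ edges form a
stem. Hence $G\models V(H^iV^j(z))\approx H^iV^{j+1}(z)$. If $n=0$, the tile with fork
$(i,0)$ gives $G\models V(H^{i+1}(z))\approx H^i(z)$.

\smallskip\noindent\emph{A model.}
The universe $U$ consists of the vertices of $\Pl$ and a countable infinity of further
elements. A label follows its edges and is arbitrary elsewhere. The symbol $e_c$ maps $U$
onto the residue $c$ and fixes its members, and $o$ is $(-\ell,0)$. Then~\eqref{eq:sort}
holds.

Fix a family $\theta$. Choose different variables $y_\kappa$ for the tiles
$\kappa\in\theta$, avoiding the parameters and leaving infinitely many variables unused.
Map the vertex of $\kappa$ that corresponds to $v$ to
\[
[u_v\{x\mapsto y_\kappa\}]\in\F .
\]
This map is well defined because the tiles of $\theta$ are disjoint. It is injective on
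each tile because the vertices of $C$ are different classes. Images from different tiles
differ, because those from $\kappa$ depend on $y_\kappa$ and the others do not. The map
omits infinitely many elements of $U$, and infinitely many of $\F$, among them the unused
variables. So it extends to a bijection $U\to\F$. Interpret the symbols of $E_\theta$ and
the parameter constants of $\theta$ by transport along this bijection. Then $E_\theta$
holds. Equation~\eqref{eq:glue} holds as well, since every vertex of residue $c$ is the
start of the edge in question in some tile of $\theta$. Different families have disjoint
symbols, so these choices do not interfere.

In this model $H^iV^j(z)$ has the value $(i,j)$ if $n\geq1$. If $n=0$, then $H^i(z)$ has
the value $(i,0)$ and $V(z)$ has the value $(-1,0)$. So $G$ has a grid or a line.\qed
\end{proof}

Let $\MSLES+E$ be the class of all unions of an \MSLES\ set with finitely many copies
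of $E$. The copies may share symbols with each other and with the clauses.

\begin{theorem}[Dichotomy]\label{thm:main}
For every finite set $E$ of equations the following are equivalent.
\begin{enumerate}
\item $E$ is equivalent to a finite set of semi-shallow equations.
\item Satisfiability is decidable for $\MSLES+E$.
\item $\MSLES+E$ has the finite model property.
\end{enumerate}
If they hold, satisfiability is NEXPTIME-complete. If they fail, then MSLH modulo $G$ is
undecidable for a fixed finite set $G$ that consists of semi-shallow equations and of
copies of $E$ over pairwise disjoint signatures.
\end{theorem}

\begin{proof}
If 1 holds, then Lemma~\ref{lem:flat} and Theorem~\ref{thm:decide} give 2, 3 and the
complexity. Suppose that 1 fails. Then $E\not\models x\approx y$, since otherwise $E$ would
be equivalent to this shallow equation. If Lemma~\ref{lem:nonlinear} applies, take $G=E$.
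Otherwise $E$ is equivalent to a finite set of linear equations. If $E$ had no cell, then
by Lemma~\ref{lem:tree} and compactness it would be equivalent to finitely many
semi-shallow equations. So $E$ has a cell, and Lemmas~\ref{lem:tiling}
and~\ref{lem:machine} provide $G$.

By Lemma~\ref{lem:flat}, MSLH modulo $G$ reduces to satisfiability of unconstrained Horn
sets in $\MSLES+E$. So 2 fails. If 3 held, we could decide these sets by searching in
parallel for a refutation and for a finite model. So 3 fails too.\qed
\end{proof}

In particular, consider any class of finite equational theories that contains the
semi-shallow ones and is closed under copies and union. MSLH is decidable modulo all its
members only if, up to equivalence, the class contains nothing else.

\begin{corollary}[Recognizing the Decidable Case]\label{cor:meta}
Given $E$ and a decision procedure for $=_E$, one can decide whether the conditions of
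Theorem~\ref{thm:main} hold. Given $E$ alone, this is undecidable.
\end{corollary}

\begin{proof}
First test $x=_E y$. Otherwise, each equation of $E$ arises by a substitution of variables
from only finitely many linear equations, up to renaming. Test whether one of them is a
consequence of $E$. If this fails for some equation, Lemma~\ref{lem:nonlinear} applies. If
not, search in parallel for an equivalent finite semi-shallow set and for a cell. By the
proof of Theorem~\ref{thm:main}, exactly one search succeeds.

For the second claim, write a finite group presentation as a set $E$ of equations, with a
unary symbol for each generator and for its inverse. If the group is trivial, $E$ is
equivalent to the equations $a(x)\approx x$. Otherwise some generator and its inverse give
a cell of type $(0,2,0)$. Triviality of finitely presented groups is
undecidable~\cite{Rabin58}.\qed
\end{proof}

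\section{Examples}\label{sec:examples}

We apply the results to theories that are common in theorem proving and protocol analysis.
Ground equations and the equations
\[
f(x,y)\approx f(y,x);\quad f(x,1)\approx x;\quad f(x,0)\approx 0;\quad g(g(x))\approx g(x)
\]
are semi-shallow. Any number of them can be combined, also on shared symbols, with
arbitrary \MSLES\ clauses.

The usual theories of exclusive-or, groups, semilattices and symmetric encryption contain,
respectively,
\[
x\oplus x\approx 0;\quad x\cdot x^{-1}\approx 1;\quad x\wedge x\approx x;\quad
\mathit{dec}(\mathit{enc}(x,y),y)\approx x .
\]
Each of these equations becomes false in its theory when the repeated variable on the left
is split. By Lemma~\ref{lem:nonlinear}, MSLH is undecidable modulo a single copy of any of
these theories. The same holds for the shallow equation $f(x,x)\approx a$.

Associativity and the Diffie--Hellman equation
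\[
\mathit{exp}(\mathit{exp}(x,y),z)\approx \mathit{exp}(\mathit{exp}(x,z),y)
\]
are linear and have cells of type $(0,2,2)$. Here one copy already has a grid. It is given
by $a\cdot x$ and $x\cdot b$ in the first case, and by $\mathit{exp}(x,a)$ and
$\mathit{exp}(x,b)$ in the second. The projection
$\mathit{fst}(\mathit{pair}(x,y))\approx x$ has a line, given by $\mathit{pair}(x,a)$ and
$\mathit{fst}(x)$.

The involution $i(i(x))\approx x$ shows why Theorem~\ref{thm:main} speaks of copies. It has
a cell of type $(0,2,0)$, so it is on the undecidable side. Yet one copy can be added to
any \MSLE\ set $N$ without equations in antecedents. Given a model of $N$ and the
involution, add for each of the $p$ predicates a new one for its image under $i$. Then $i$
permutes the sorts in the proof of Lemma~\ref{lem:toscheme}, so $i^\A$ is an involution.
Hence $\A$ is a model with at most $2^{2p}$ elements, and satisfiability is decidable.

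\section{Conclusion}\label{sec:conclusion}

MSL(SDC) has the finite model property and is NEXPTIME-complete, and both facts survive
the addition of conditional and disjunctive linear shallow equations. Among the extensions
of this fragment by equational theories that are closed under renaming, exactly those that
add no expressive power are decidable. This turns the remark of Teucke and Weidenbach on
positive equations into a theorem about all finite theories. For approximation refinement
it means that a decidable target of this kind can keep semi-shallow axioms unchanged and
must approximate all others.

We have not classified single theories without copies. Lemma~\ref{lem:nonlinear} reduces
this problem to linear theories, and the involution shows that further decidable cases
exist among them. It is open whether decidability and the finite model property still
coincide there.

\end{document}
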